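\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\nn}{\mathbf{n}}
\newcommand{\R}{\mathcal{R}}

\title{Reconfiguration of Equitable Colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hajnal--Szemer\'edi theorem provides an equitable $k$-colouring of any graph of maximum degree $\Delta$ as soon as $k\ge\Delta+1$. We prove that if $k\ge \Delta+2$ and the graph has at least $6(\Delta+2)^3$ vertices, then any two such colourings with the same class sizes are joined by a sequence of swaps, each of which exchanges the colours of two vertices and keeps the colouring proper. This is false for $k=\Delta+1$ when $\Delta\ge2$. Thus $\Delta+2$ is the exact threshold for ergodicity of Kawasaki dynamics on equitable colourings of large bounded degree graphs.

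More generally, we prove connectivity for every $n$-vertex graph and all prescribed class sizes at most $r$, provided $n\ge(\Delta+1)(r+5\sqrt r+12)$. For $K_r$-factors in dense graphs, this solves a problem of Kang and Legrand-Duchesne exactly when $r\ge 2n^{2/3}$, and asymptotically whenever $r\to\infty$.
\end{abstract}

\section{Introduction}

An extremal theorem tells us when a space of combinatorial objects is nonempty. A natural next question is how much more must be assumed before one can travel through that space in small steps. Sharp answers have recently been found for independent transversals, by Buys, Kang and Ozeki~\cite{BKO}, and for perfect matchings in graphs of large minimum degree, by Kang and Legrand-Duchesne~\cite{KLD}; see also~\cite{KPS} for Hamilton cycles. In this paper we take up the question for equitable colourings or, equivalently, for clique factors.

A proper colouring is \emph{equitable} if the sizes of its classes differ by at most one. Confirming a conjecture of Erd\H{o}s, Hajnal and Szemer\'edi~\cite{HS} proved in 1970 that a graph of maximum degree $\Delta$ has an equitable $k$-colouring for every $k\ge\Delta+1$. Shorter proofs are due to Kierstead and Kostochka~\cite{KK} and to DeBiasio~\cite{DeB}. Kuchukova, Perkins and Povill~\cite{KPP} showed how to sample equitable colourings when $k\ge2\Delta$, and conjectured an extension of the Hajnal--Szemer\'edi theorem to unequal class sizes, which Birken~\cite{Bir} then proved.

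Recolouring a single vertex changes the class sizes, so the smallest move that preserves them is a \emph{swap}, in which two vertices, adjacent or not, exchange their colours. How many colours guarantee that swaps connect all the equitable colourings with given class sizes? We show that, once the number of vertices is at least cubic in $\Delta$, the answer is $\Delta+2$.

The question is also a basic one about the following Markov chain, the analogue for colourings of Kawasaki dynamics for the Ising model.
\begin{quote}
Start from any proper colouring of $G$ with the desired class sizes, and repeat the following.
\begin{quote}
Pick two vertices $a$ and $b$ independently and uniformly at random.

Exchange their colours if the result is proper, and otherwise do nothing.
\end{quote}
\end{quote}
This chain is symmetric and aperiodic, so it converges to the uniform distribution precisely when swaps connect its state space. Glauber dynamics, which recolours one vertex at a time and ignores class sizes, is easily seen to be ergodic for $k\ge\Delta+2$ and can fail to be so for $k=\Delta+1$; see~\cite{Jer}. It turns out that on large graphs, keeping the colouring equitable costs no further colours. The sampler in~\cite{KPP} gives no information on this point, since it runs Glauber dynamics and rejects outputs with the wrong class sizes.

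To state our results precisely, let $G$ be an $n$-vertex graph and let $\nn=(n_1,\dots,n_k)$ be a vector of nonnegative integers with sum $n$. An \emph{$\nn$-colouring} of $G$ is a proper colouring $V(G)\to[k]$ that uses each colour $i$ exactly $n_i$ times. The \emph{reconfiguration graph} $\R(G,\nn)$ has the $\nn$-colourings of $G$ as its vertices, two of them being adjacent if they differ by a swap. In these terms the existence theorem reads as follows.

\begin{theorem}[\cite{HS,Bir}]\label{thm:HS}
Let $G$ be an $n$-vertex graph of maximum degree at most $\Delta$ and let $r=\max_i n_i$. If $n\ge(\Delta+1)r$, then $\R(G,\nn)$ is nonempty.
\end{theorem}

Our main theorem says that connectivity requires only a lower order term more.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph of maximum degree at most $\Delta$ and let $r=\max_i n_i$. If
\[
n\ge(\Delta+1)\bigl(r+\min\{5\sqrt r,\,6\Delta\}+12\bigr),
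\]
then $\R(G,\nn)$ is connected.
\end{theorem}

For equitable colourings with $k\ge\Delta+2$ we have $r\le n/(\Delta+2)+1$. The hypothesis then holds as soon as $n\ge(\Delta+1)(\Delta+2)(6\Delta+13)$, which gives the result announced above.

\begin{corollary}\label{cor:equitable}
Let $G$ be a graph of maximum degree at most $\Delta$ with at least $6(\Delta+2)^3$ vertices, and let $k\ge\Delta+2$. Then any two equitable $k$-colourings of $G$ with the same vector of class sizes are joined by a sequence of swaps through proper colourings.
\end{corollary}

In the other direction, the hypothesis of Theorem~\ref{thm:HS} is not enough for connectivity. In particular, the following applies to $k=\Delta+1$ for every $r\ge2$, so the number of colours in Corollary~\ref{cor:equitable} is best possible for all $\Delta\ge2$.

\begin{proposition}\label{prop:lower}
Let $r\ge2$ and $k\ge\Delta+1\ge3$, and suppose that $n=kr\le(\Delta+1)(r+1)-2$. Then some $n$-vertex graph of maximum degree at most $\Delta$ has two equitable $k$-colourings that are not joined by swaps, even if we may also rename colours and repartition any two classes into two independent sets of size $r$.
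\end{proposition}

Passing to the complement turns equitable colourings into $K_r$-factors, and a swap into the exchange of two vertices between two cliques. Such an exchange replaces $2(r-1)$ edges and is the smallest possible switch of a $K_r$-factor. For $r=2$, Kang and Legrand-Duchesne~\cite{KLD} proved that these switches connect all perfect matchings if the minimum degree is at least $\lfloor2n/3\rfloor+1$, and need not do so if it is $\lfloor(2n-2)/3\rfloor$. They proposed the problem of finding such thresholds for other spanning structures~\cite[Section~7.2]{KLD}. For clique factors we obtain the following.

\begin{corollary}\label{cor:factors}
Let $r\ge2$ and let $n\ge3r$ be divisible by $r$. Let $\delta_r(n)$ be the least integer $\delta$ such that, in every $n$-vertex graph of minimum degree at least $\delta$, any two $K_r$-factors are joined by vertex exchanges. Then
\[
\left\lceil\frac{rn-1}{r+1}\right\rceil\le\delta_r(n)\le\left\lceil\Bigl(1-\frac1{r+5\sqrt r+12}\Bigr)n\right\rceil .
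\]
If moreover $r\ge2n^{2/3}$, then $\delta_r(n)=(1-1/r)n+1$.
\end{corollary}

Indeed, the complement has maximum degree at most $n-1-\delta$, so the upper bound is Theorem~\ref{thm:main}. The lower bound is Proposition~\ref{prop:lower} with $\Delta+1=\lceil(n+2)/(r+1)\rceil$. If $r\ge2n^{2/3}$, then $k=n/r$ satisfies $n\ge6k^3$, and we apply Corollary~\ref{cor:equitable} with $\Delta=k-2$ and Proposition~\ref{prop:lower} with $\Delta=k-1$.

We know of no earlier result on this threshold for $r\ge3$; the work of Fuchs, Saito, Suga, Suzuki and Tamura~\cite{FSSST} on colour swaps concerns computational complexity. We stress that for fixed $r\ge3$ we do not determine the exact threshold: the two bounds differ by $O(n/r^{3/2})$.

The proof of Theorem~\ref{thm:main} is self-contained, but it uses several known techniques. Like Kierstead and Kostochka~\cite{KK}, we use induction on the number of edges. A monochromatic edge is repaired by a lexicographic descent through augmenting sequences, a method that goes back to Haxell~\cite{Hax95,Hax01}. The device of running such a descent on two solutions at once, changing them only where they agree, is due to Buys, Kang and Ozeki~\cite{BKO}. The new ingredients are a choice of sequences that keeps them short, so that one descent can be run without disturbing two others, and the use of each end of the monochromatic edge to reconcile different repairs at the other end. The repairs are then glued together in the manner of Newman's lemma~\cite{New}.

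We finish the paper with some problems that remain open.

\section{Proof of the main theorem}

For $X\subseteq V(G)$ we write $N(X)$ for the set of vertices with a neighbour in $X$, and $N[X]=X\cup N(X)$. Given a map $\phi\colon V(G)\to[k]$ and vertices $a,b$ with $\phi(a)\ne\phi(b)$, we write $\phi\oplus ab$ for the map obtained by exchanging the colours of $a$ and $b$. Swaps on disjoint pairs of vertices commute, a fact that we use without further comment.

We begin with the extremal example.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The hypotheses give $k\le\Delta+1+\lfloor(\Delta-1)/2\rfloor\le2\Delta-1$, and therefore
\[
h:=\max\{k+1,\;n-(r-1)(\Delta+1)\}\le2\Delta .
\]
Let $G$ be the disjoint union of a complete bipartite graph with sides $A$ and $B$, where $|A|=\lceil h/2\rceil$ and $|B|=\lfloor h/2\rfloor$, and $r-1$ (possibly empty) cliques that share the other $n-h$ vertices as equally as possible. Then $G$ has maximum degree at most $\Delta$.

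An independent set of size $r$ has at most $r-1$ vertices in the cliques, so it meets exactly one of $A$ and $B$. Hence the number $\nu$ of classes that meet $A$ is unchanged by repartitioning two classes, and in particular by a swap. It remains to realise both $\nu=\lfloor k/2\rfloor$ and $\nu=\lfloor k/2\rfloor+1$. For either value we have
\[
\nu\le|A|\le2\nu\qquad\text{and}\qquad k-\nu\le|B|\le2(k-\nu).
\]
The lower bounds follow from $h\ge k+1$. The upper bounds follow from $|B|\le|A|\le\Delta\le k-1$, except for the bound on $|B|$ when $k=\Delta+1$ is even, and in that case $h=k+1$ and $|B|=k/2\le k-2$. So we can distribute $A$ over $\nu$ classes and $B$ over the other $k-\nu$, giving each class one or two vertices. Now list the unfilled places class by class and assign them to the $r-1$ cliques cyclically. No class has more than $r-1$ unfilled places, so this yields an equitable colouring.
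\end{proof}

\subsection{Deleting an edge}

For the rest of the section $G$, $\nn$, $\Delta$ and $r$ are as in Theorem~\ref{thm:main}. Since $kr\ge n>(\Delta+1)r$, the number $s=k-\Delta-1$ is positive. Fix an integer $t\ge1$ such that, with $q=\lfloor\Delta/t\rfloor$,
\begin{equation}\label{eq:slack}
n\ge r(\Delta+t)+6(\Delta+1)(q+2).
\end{equation}
If $6\Delta\le5\sqrt r$ we can take $t=1$. Otherwise we take $t=\lceil(\Delta+1)\sqrt{6/r}\,\rceil$. Then $r(t-1)\le(\Delta+1)\sqrt{6r}$ and $6q\le\sqrt{6r}$, so \eqref{eq:slack} follows from $2\sqrt6<5$.

Fix also an edge $xy$ of $G$. A \emph{state} is an $\nn$-colouring of $G-xy$, and two states are \emph{adjacent} if they differ by a swap. Neighbourhoods of vertices are always taken in $G$. A state is \emph{good} if it gives $x$ and $y$ different colours, and \emph{bad} otherwise. The good states are thus the vertices of $\R(G,\nn)$, and we write $\alpha\approx\beta$ if they lie in the same component of that graph.

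The \emph{hub} $W_\phi$ of a bad state $\phi$ is the colour class containing $x$ and $y$. The only edge inside it is $xy$. A state $\phi\oplus ab$ adjacent to a bad state $\phi$ is good if and only if one of $a,b$ lies in $\{x,y\}$.

A swap $cu$ is \emph{clean} for a state $\phi$ if $\phi(c)\ne\phi(u)$, no neighbour of $c$ has colour $\phi(u)$, and no neighbour of $u$ has colour $\phi(c)$. In that case $\phi\oplus cu$ is a state in which neither $c$ nor $u$ lies on a monochromatic edge. In particular, it is good if $\phi$ is good or if $c\in\{x,y\}$. Conversely, if $\phi\oplus cu$ is a good state and $cu\notin E(G)$, then $cu$ is clean for $\phi$.

The reason for working with swaps out of the hub is that they rarely interfere with one another.

\begin{lemma}\label{lem:parallel}
Let $\phi$ be a bad state and let $\alpha=\phi\oplus ab$ be a state with $a\in W_\phi$. Let $cu$ be clean for $\phi$, where $c\in W_\phi\setminus\{a\}$ and $u\notin N[\{a,b\}]$. If $\{a,c\}\ne\{x,y\}$, then $cu$ is clean for $\alpha$.
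\end{lemma}

\begin{proof}
The vertices $a$ and $c$ have the same colour in $\phi$, and the vertices $b$ and $c$ have the same colour in $\alpha$. Neither pair is $\{x,y\}$, because $b\notin W_\phi$, so $c$ is adjacent to neither $a$ nor $b$. Hence $\phi$ and $\alpha$ agree on $N[\{c,u\}]$.
\end{proof}

\subsection{Augmenting sequences for pairs of states}

A \emph{frame} is a tuple $(\phi,\psi,z,P)$ in which
\begin{itemize}
\item $\phi$ is a bad state and $\psi$ is a state equal or adjacent to $\phi$;
\item $z\in\{x,y\}$ and $\psi(z)=\phi(z)$; and
\item $P$ is a set of at most $4q+10$ vertices containing $x$, $y$ and the vertices on which $\phi$ and $\psi$ disagree.
\end{itemize}
Our aim is to move $z$ out of the hub in $\phi$ and $\psi$ simultaneously, without moving any other vertex of $P$. Write $W=W_\phi$ and $j=\phi(z)$. A swap $cu$ is \emph{admissible} for the frame if it is clean for both $\phi$ and $\psi$, with $c\in W\setminus P$ and $u\notin N[P]$. Performing it gives a new frame $(\phi\oplus cu,\psi\oplus cu,z,P)$.

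For $w\in W$, the set of colours \emph{free} for $w$ is
\[
F(w)=[k]\setminus\bigl(\{j\}\cup\phi(N(w))\cup\psi(N(w))\bigr).
\]
Let $f(w)=|\psi(N(w))\setminus\phi(N(w))|$. This is zero unless $\psi\ne\phi$ and $w$ is adjacent to exactly one of the two swapped vertices, and then it is at most one. Also, $z$ has a neighbour of colour $j$ in $\phi$, so $|\{j\}\cup\phi(N(z))|\le\Delta$. It follows that
\begin{equation}\label{eq:free}
\sum_{w\in W}f(w)\le2\Delta\qquad\text{and}\qquad|F(z)|\ge s .
\end{equation}

Consider a sequence $\sigma=(c_i,\Gamma_i,u_i)_{i=1}^m$, where $m\ge0$, the $c_i$ and $u_i$ are vertices and the $\Gamma_i$ are sets of colours. Write $\Gamma_{\le i}=\Gamma_1\cup\dots\cup\Gamma_i$. We call $\sigma$ \emph{augmenting} for the frame if the following hold for each $i\in[m]$:
\begin{enumerate}
\item[(A1)] $c_i=z$ if $i=1$, and $c_i\in W\cap N(u_{i-1})$ if $i\ge2$;
\item[(A2)] $\Gamma_i\subseteq F(c_i)\setminus\Gamma_{\le i-1}$, with $|\Gamma_i|=s$ if $i=1$ and $|\Gamma_i|=t$ if $i\ge2$;
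\item[(A3)] $\phi(u_i)\in\Gamma_{\le i}$ and $u_i\notin N[P\cup\{c_1,\dots,c_i,u_1,\dots,u_{i-1}\}]$; and
\item[(A4)] $|F(w)\setminus\Gamma_{\le i}|\ge t$ for every $w\in W\cap N(u_i)$.
\end{enumerate}
Informally, $u_i$ could take the place of one of $c_1,\dots,c_i$ were it not for its neighbours in the hub, and $c_{i+1}$ is one of those neighbours. Let $V(\sigma)=\{c_1,u_1,\dots,c_m,u_m\}$. No $u_i$ lies in $W$, and (A1) and (A3) show that $c_i\notin P\cup\{c_1,\dots,c_{i-1}\}$ for $i\ge2$. The sets $\Gamma_i$ are disjoint subsets of $[k]\setminus\{j\}$, so $s+(m-1)t\le k-1$ if $m\ge1$. Therefore
\begin{equation}\label{eq:length}
m\le q+1 .
\end{equation}

Let $d_i=|W\cap N(u_i)|$. The \emph{signature} of $\sigma$ is the vector $(d_1,\dots,d_m,\infty,\dots,\infty)$ of length $q+1$. There are finitely many signatures, and we order them lexicographically. Extending a sequence lowers its signature.

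\begin{lemma}\label{lem:extend}
Let $\sigma$ be an augmenting sequence of length $m$. If $m=0$ or $d_m>0$, then $\sigma$ extends to an augmenting sequence of length $m+1$.
\end{lemma}

\begin{proof}
We can choose $c_{m+1}$ and $\Gamma_{m+1}$ satisfying (A1) and (A2), by \eqref{eq:free} if $m=0$ and by (A4) otherwise. As in \eqref{eq:length}, this forces $m\le q$. Put $\Gamma=\Gamma_{\le m+1}$ and $g=|\Gamma|\ge s$, and let
\[
Y=\phi^{-1}(\Gamma),\qquad C=\{w\in W:|F(w)\setminus\Gamma|<t\}.
\]
Every colour class has size at most $r$, so $|Y|\ge n-r(k-g)$.

Let $w\in C$. Of the $k-1-g$ colours outside $\Gamma\cup\{j\}$, at most $t-1$ are free for $w$, and at most $f(w)$ appear on $N(w)$ in $\psi$ only. So $w$ has at least $k-g-t-f(w)$ neighbours outside $Y$, and
\[
|N(w)\cap Y|\le(\Delta-k+g+t)+f(w).
\]
The bracketed term is nonnegative because $g\ge s$. Summing over the at most $r$ vertices of $C$, and using \eqref{eq:free} and \eqref{eq:slack}, we get
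\begin{align*}
|Y\setminus N(C)|&\ge n-r(k-g)-r(\Delta-k+g+t)-2\Delta\\
&=n-r(\Delta+t)-2\Delta>(\Delta+1)(6q+10).
\end{align*}
Since $c_1\in P$, the set $X=P\cup\{c_1,\dots,c_{m+1},u_1,\dots,u_m\}$ has size at most $|P|+2m\le6q+10$. Thus $|N[X]|\le(\Delta+1)(6q+10)$, and there is a vertex $u_{m+1}\in Y\setminus(N(C)\cup N[X])$. It satisfies (A3), and it satisfies (A4) because it has no neighbour in $C$.
\end{proof}

Next we check that an augmenting sequence survives swaps that keep away from it.

\begin{lemma}\label{lem:persist}
Let $\sigma$ be augmenting for a frame and let $cu$ be an admissible swap with $c\notin V(\sigma)$ and $u\notin N[V(\sigma)]$. Then $\sigma$ is augmenting for the new frame. Each $d_i$ decreases by one if $c\in N(u_i)$, and is unchanged otherwise.
\end{lemma}

\begin{proof}
The new hub is $(W\setminus\{c\})\cup\{u\}$. A vertex $w\in W\setminus\{c\}$ is not adjacent to $c$, since $c\notin\{x,y\}$, and is not adjacent to $u$, since the swap is clean. So $F(w)$ does not change. The vertices of $V(\sigma)$ keep their colours, and the neighbours of $u_i$ in the new hub are exactly those in $W\setminus\{c\}$. Hence (A1)--(A4) still hold and the $d_i$ change as stated.
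\end{proof}

\begin{lemma}\label{lem:descend}
Let $\sigma$ be augmenting for $(\phi,\psi,z,P)$, with $m\ge1$ and $d_m=0$. Let $\ell$ be the index for which $\phi(u_m)\in\Gamma_\ell$. Then $c_\ell u_m$ is clean for both $\phi$ and $\psi$. If $\ell\ge2$, then this swap is admissible, and the new frame has an augmenting sequence whose signature is lower than that of $\sigma$.
\end{lemma}

\begin{proof}
The vertex $c_\ell$ has colour $j$ in both states, since it is $z$ or lies in $W\setminus P$. As $u_m\notin N[P]$, the two states agree on $N[u_m]$, and $d_m=0$ means that $j$ does not appear there. Finally $\phi(u_m)\in F(c_\ell)$ by (A2). So the swap is clean for both.

If $\ell\ge2$ then $c_\ell\notin P$, so the swap is admissible. Let $\sigma'$ consist of the first $\ell-1$ terms of $\sigma$. We have $c_\ell\notin V(\sigma')$, and $u_m\notin N[V(\sigma')]$ by (A3). By Lemma~\ref{lem:persist}, $\sigma'$ is augmenting for the new frame, none of $d_1,\dots,d_{\ell-1}$ increases, and $d_{\ell-1}$ decreases.
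\end{proof}

These lemmas have two consequences. The first achieves the aim stated at the start of this subsection.

\begin{corollary}\label{cor:evict}
Every frame $(\phi,\psi,z,P)$ can be taken by a sequence of admissible swaps to a frame $(\phi^*,\psi^*,z,P)$ for which there is a vertex $u\notin N[P]$ such that $zu$ is clean for both $\phi^*$ and $\psi^*$.

Moreover, if $\phi\oplus ab$ is a state with $a\in W_\phi$ and $a,b\in P$, then the same sequence can be performed on $\phi\oplus ab$, each swap being clean, and it leads to $\phi^*\oplus ab$. The same holds with $\psi$ in place of $\phi$ if $\psi$ is bad.
\end{corollary}

\begin{proof}
Among all frames reachable by admissible swaps, and all augmenting sequences for them, choose a sequence of lowest signature. Lemma~\ref{lem:extend} shows that $m\ge1$ and $d_m=0$. Lemma~\ref{lem:descend} then shows that $\ell=1$, and we take $u=u_m$. The second assertion follows by applying Lemma~\ref{lem:parallel} to each swap in turn.
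\end{proof}

For the second consequence, define the \emph{rank} $\rho(\phi)$ of a bad state $\phi$ to be the lowest signature of an augmenting sequence for the frame $(\phi,\phi,y,\{x,y\})$. We give all good states a common rank, lower than every signature.

\begin{corollary}\label{cor:rank}
For every bad state $\phi$ there is a state $\phi^-=\phi\oplus cu$ with $c\in W_\phi$ and $\rho(\phi^-)<\rho(\phi)$.
\end{corollary}

\begin{proof}
A sequence attaining $\rho(\phi)$ has $m\ge1$ and $d_m=0$, by Lemma~\ref{lem:extend}. Perform the swap of Lemma~\ref{lem:descend}. If $\ell=1$ the result is good, and if $\ell\ge2$ it is a bad state of lower rank.
\end{proof}

\subsection{Reconfiguring colourings}

We now show that different repairs of the edge $xy$ lead to the same component of $\R(G,\nn)$. We start with repairs that take a single swap. Two such swaps at the same end of the edge do not commute, so we compare each of them with a swap at the other end.

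\begin{lemma}\label{lem:exits}
Let $\alpha$ and $\beta$ be good states adjacent to a bad state $\phi$, and suppose that the swap from $\phi$ to $\beta$ is clean. Then $\alpha\approx\beta$.
\end{lemma}

\begin{proof}
The statement is symmetric in $x$ and $y$, so we may write $\alpha=\phi\oplus xa$ and $\beta=\phi\oplus vb$ with $v\in\{x,y\}$. Apply Corollary~\ref{cor:evict} to the frame $(\phi,\alpha,y,\{x,y,a,b\})$. We obtain a bad state $\phi^*$, good states
\[
\alpha^*=\phi^*\oplus xa\approx\alpha\qquad\text{and}\qquad\beta^*=\phi^*\oplus vb\approx\beta,
\]
and a vertex $u\notin N[\{x,y,a,b\}]$ such that $yu$ is clean for $\phi^*$ and $\alpha^*$. The swap $vb$ is clean for $\phi^*$, because $\beta^*$ is good and $vb\notin E(G)$. Let $\gamma=\phi^*\oplus yu$, which is good. The good state $\alpha^*\oplus yu$ is adjacent to both $\alpha^*$ and $\gamma$, so $\alpha\approx\gamma$. It remains to show that $\gamma\approx\beta^*$.

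Suppose first that $v=x$ and $\phi^*(b)\ne\phi^*(u)$. Since $xb$ is clean for $\phi^*$, the vertex $b$ is not adjacent to $y$. So on $N[\{y,u\}]$ the states $\beta^*$ and $\phi^*$ differ only at $x$, and $\beta^*(x)\ne\phi^*(u)$. Hence $yu$ is clean for $\beta^*$, and $\beta^*\oplus yu$ is a good state adjacent to both $\beta^*$ and $\gamma$.

Suppose next that $v=x$ and $\phi^*(b)=\phi^*(u)$. In $\phi^*$, the vertex $x$ has no neighbour of this colour and $u$ has no neighbour in the hub. So $xu$ is clean for $\phi^*$, and $\eta=\phi^*\oplus xu$ is good. We have $\beta^*=\eta\oplus ub$ and $\gamma=\eta\oplus xy$, so again $\gamma\approx\beta^*$.

This proves the lemma whenever the two swaps move the same end of $xy$. Finally, if $v=y$, then $\gamma$ and $\beta^*$ both arise from $\phi^*$ by clean swaps that move $y$, and the case just proved gives $\gamma\approx\beta^*$.
\end{proof}

The next lemma lets a walk bypass states of high rank. This is where we need \eqref{eq:length}: ranks are certified by so few vertices that two certificates fit inside the set $P$ of a frame.

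\begin{lemma}\label{lem:bypass}
Let $\phi$ and $\psi$ be equal or adjacent bad states. Let $\alpha=\phi\oplus ab$ and $\beta=\psi\oplus a'b'$ be states with $a\in W_\phi$ and $a'\in W_\psi$. Then $\alpha$ and $\beta$ are joined by a walk in $\R(G-xy,\nn)$ on which every state has rank at most $\max\{\rho(\alpha),\rho(\beta)\}$.
\end{lemma}

\begin{proof}
If $\alpha$ is bad, let $\sigma_\alpha$ be an augmenting sequence attaining $\rho(\alpha)$, and otherwise let $\sigma_\alpha$ be empty. Define $\sigma_\beta$ in the same way. Let $P$ consist of $x,y,a,b,a',b'$, the vertices on which $\phi$ and $\psi$ disagree, and the vertices of $V(\sigma_\alpha)\cup V(\sigma_\beta)$. By \eqref{eq:length}, each of the two sequences has at most $2q+1$ vertices other than $y$, so $|P|\le8+2(2q+1)=4q+10$. Since $\phi$ and $\psi$ are both bad, they agree on $x$ and $y$. Thus $(\phi,\psi,y,P)$ is a frame.

Let $\phi^*$, $\psi^*$ and $u$ be given by Corollary~\ref{cor:evict}. The states $\gamma=\phi^*\oplus yu$ and $\gamma'=\psi^*\oplus yu$ are good, and they are equal or adjacent. The corollary also gives a walk of clean swaps from $\alpha$ to $\alpha^*=\phi^*\oplus ab$, none of which moves $x$ or $y$. We use it to join $\alpha$ to $\gamma$ through states of rank at most $\rho(\alpha)$.

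If $\alpha$ is good, then so is every state of this walk, and $\alpha^*\approx\gamma$ by Lemma~\ref{lem:exits}.

If $\alpha$ is bad, then $a\notin\{x,y\}$ and every state $\alpha'$ of the walk is bad. Each step from such an $\alpha'$ swaps a vertex of $W_{\alpha'}\setminus P$ with a vertex outside $N[P]$. So it is admissible for $(\alpha',\alpha',y,\{x,y\})$, and Lemma~\ref{lem:persist} applies to it because $V(\sigma_\alpha)\subseteq P$. It follows that $\sigma_\alpha$ stays augmenting along the walk and that its signature never increases. Hence all ranks on the walk are at most $\rho(\alpha)$. By Lemma~\ref{lem:parallel}, the swap $yu$ is clean for $\alpha^*$, so $\alpha^*\oplus yu$ is a good state adjacent to both $\alpha^*$ and $\gamma$.

The same argument, with $\psi$ in place of $\phi$, joins $\beta$ to $\gamma'$ through states of rank at most $\rho(\beta)$. Together the two walks prove the lemma.
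\end{proof}

All the pieces are now in place, and we recall the statement to be proved.

\begin{mainagain}
Let $G$ be an $n$-vertex graph of maximum degree at most $\Delta$ and let $r=\max_i n_i$. If $n\ge(\Delta+1)(r+\min\{5\sqrt r,6\Delta\}+12)$, then $\R(G,\nn)$ is connected.
\end{mainagain}

\begin{proof}
We keep $\Delta$ and $\nn$ fixed and use induction on the number of edges. If $G$ has no edges, the statement holds because transpositions generate the symmetric group on $V(G)$. Otherwise, choose an edge $xy$ and take any two $\nn$-colourings of $G$. By induction they are joined by a walk $\phi_0,\dots,\phi_L$ in $\R(G-xy,\nn)$. Choose this walk so that the highest rank $\rho_0$ occurring on it is as low as possible. If all its states are good, then it is a walk in $\R(G,\nn)$, as required. Suppose instead that it contains a bad state.

For bad $\phi_i$ let $\phi_i^-$ be given by Corollary~\ref{cor:rank}, and for good $\phi_i$ let $\phi_i^-=\phi_i$. Then every $\phi_i^-$ has rank lower than $\rho_0$. We claim that for each $i<L$ the states $\phi_i^-$ and $\phi_{i+1}^-$ are joined by a walk on which all ranks are lower than $\rho_0$. This is immediate if $\phi_i$ and $\phi_{i+1}$ are both good. If both are bad, it follows from Lemma~\ref{lem:bypass} with $\phi=\phi_i$ and $\psi=\phi_{i+1}$. If exactly one is bad, then the other is obtained from it by a swap that moves $x$ or $y$ out of the hub, and we apply Lemma~\ref{lem:bypass} with $\phi$ and $\psi$ both equal to the bad one.

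Concatenating these walks joins $\phi_0^-=\phi_0$ to $\phi_L^-=\phi_L$ through states of rank lower than $\rho_0$, contrary to the choice of the walk.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} shows that colourings with prescribed class sizes become connected under swaps almost as soon as they are guaranteed to exist. Several questions remain.

\begin{itemize}
\item
Our proof gives no useful bound on the number of swaps, since the walk may grow at every step of the induction. Under the hypotheses of Corollary~\ref{cor:equitable}, is the diameter of $\R(G,\nn)$ linear in $n$ for fixed $\Delta$? Does Kawasaki dynamics mix in polynomial time?

\item
For $k=\Delta+1$, connectivity can fail even when $G$ is large and connected. Take the vertex set $\mathbb Z_5\times\mathbb Z_{2m}$, coloured by the first coordinate. Join $(i,p)$ to $(i-1,p)$ and $(i-1,p+1)$ if $p$ is even, and to $(i-2,p)$ and $(i-2,p+1)$ if $p$ is odd. This graph is connected and $4$-regular. A vertex of colour $i$ has exactly one neighbour of each of the colours $i+1$ and $i+2$, and each of these has a second neighbour of colour $i$, so no swap at all is possible. Do cyclic exchanges of three vertices, together with swaps, suffice for $k=\Delta+1$?

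\item
The term $\min\{5\sqrt r,6\Delta\}$ arises because we reserve the neighbourhood of every vertex of an augmenting sequence. Can it be replaced by an absolute constant? By Proposition~\ref{prop:lower}, this would also give the correct order, namely $\Delta^2$, for the number of vertices needed in Corollary~\ref{cor:equitable}.
\end{itemize}

We expect that for equal class sizes the example of Proposition~\ref{prop:lower} is extremal. This would place the connectivity threshold for $K_r$-factors essentially at the existence threshold for $K_{r+1}$-factors.

\begin{conjecture}
Let $r\ge2$ and let $n\ge3r$ be divisible by $r$. In every $n$-vertex graph of minimum degree at least $(rn-1)/(r+1)$, any two $K_r$-factors are joined by vertex exchanges.
\end{conjecture}

The conjecture holds for $r\ge2n^{2/3}$ by Corollary~\ref{cor:factors}, and up to an additive error of one in the degree for $r=2$ by~\cite{KLD}.

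\end{document}
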